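# A short proof of the Ferone–Volzone comparison theorem for the fractional $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferone and Volzone proved that, for $p\ge2$, the solution of a Dirichlet problem for the fractional $p$-Laplacian is less concentrated than the solution of an explicit linear problem in a ball. We give a short proof of the full theorem, with the same constant. We test the equation with indicator functions, apply Riesz's inequality for sets, and conclude by duality. The proof needs no regularity theory, special functions, maximum principle or approximation of the data.

## 1. The theorem

Let $N\ge1$, $0<s<1$ and $p\ge 2$, and let $\Omega\subset\mathbb R^N$ be bounded and open. Write $B_r$ for the open ball of radius $r$ centred at $0$, and $\omega_N=|B_1|$.

**Rearrangements.** For a set $A$ of finite measure, $A^\#$ is the centred open ball of the same measure. Put $B_R=\Omega^\#$. If $w$ is measurable and vanishes outside a bounded set, its Schwarz rearrangement $w^\#\ge0$ is defined by
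$$\{w^\#>\tau\}=\{|w|>\tau\}^\#\qquad(\tau\ge0).$$
Infinite values are allowed. Integrating $|A\cap\{|w|>\tau\}|\le|A^\#\cap\{w^\#>\tau\}|$ in $\tau$ gives
$$\int_A|w|\le\int_{A^\#}w^\#. \tag{1}$$

**Weak solutions.** Put
$$\delta w(x,y)=w(x)-w(y),\qquad d\mu_j=\frac{dx\,dy}{|x-y|^{N+sj}}\quad(j=1,2,p).$$
Let $X_p(\Omega)=\widetilde W^{s,p}_0(\Omega)$ be the space of functions $w$ that vanish outside $\Omega$ and satisfy $\delta w\in L^p(\mu_p)$. Define
$$\mathcal E_p(w,\varphi)=\frac{\gamma_p}{2}\iint|\delta w|^{p-2}\,\delta w\;\delta\varphi\;d\mu_p$$
whenever the integrand is integrable or nonnegative. Here $\gamma_p=\gamma(N,s,p)>0$ is the normalizing constant of $(-\Delta_p)^s$; its value plays no role. A weak solution of $(-\Delta_p)^su=f$ in $\Omega$ is a function $u\in X_p(\Omega)$ such that
$$\mathcal E_p(u,\varphi)=\int_\Omega f\varphi\qquad\text{for all }\varphi\in X_p(\Omega). \tag{2}$$
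As in [FV2], we take $f\in L^m(\Omega)$, where
$$m\ge\frac{pN}{(p-1)N+sp}\ \text{ if }sp<N,\qquad m>1\ \text{ if }sp=N,\qquad m\ge1\ \text{ if }sp>N. \tag{3}$$

**The symmetrized datum.** Set
$$\theta=\frac{p-2}{p-1},\qquad F(r)=\int_{B_r}f^\#,\qquad \mathcal P_s(B_r)=\mu_1(B_r\times B_r^c)=r^{N-s}\,\mathcal P_s(B_1).$$
For $r=|x|\in(0,R)$ let
$$g(x)=\mathsf H\,r^{(N-s)\theta}\left[\frac{(N-s)\theta}{r^N}F(r)^{1-\theta}+N\omega_N(1-\theta)F(r)^{-\theta}f^\#(x)\right],\qquad \mathsf H=\frac{\gamma_2\,\mathcal P_s(B_1)^\theta}{N\omega_N\,\gamma_p^{1-\theta}},$$
with $g=0$ if $f=0$. Then $g\ge0$ and $r^{N-1}g=\mathsf H\,\frac{d}{dr}\big(r^{(N-s)\theta}F^{1-\theta}\big)$, so
$$\int_{B_r}g=\gamma_2\,\mathcal P_s(B_r)^{\theta}\left(\frac{F(r)}{\gamma_p}\right)^{1-\theta}\qquad(0<r\le R). \tag{4}$$

**Theorem** (Ferone–Volzone [FV2, Theorem 3.1]). *Let $u\in X_p(\Omega)$ be the weak solution of $(-\Delta_p)^su=f$ in $\Omega$. Let $v\in X_2(B_R)$ be the weak solution of $(-\Delta)^sv=g$ in $B_R$. Then $u^\#\prec v$, that is,*
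$$\int_{B_\rho}u^\#\le\int_{B_\rho}v\qquad\text{for every }\rho>0 .$$

There is no sign condition on $f$. The statement in [FV2] also assumes that $\partial\Omega$ is Lipschitz, which we do not use.

Apart from basic measure theory and Hilbert space theory, our proof quotes only the following special case of Riesz's rearrangement inequality [LL, Theorem 3.7]. For sets $A,C\subset\mathbb R^N$ of finite measure and $\lambda>0$,
$$\iint_{A\times C}\mathbf 1_{\{|x-y|<\lambda\}}\,dx\,dy\le\iint_{A^\#\times C^\#}\mathbf 1_{\{|x-y|<\lambda\}}\,dx\,dy. \tag{R}$$

## 2. Earlier proofs, and what is new

For $p=2$ one has $g=f^\#$. This case was proved by Sire, Vázquez and Volzone [SVV] through the Caffarelli–Silvestre extension, and then directly by Ferone and Volzone [FV1].

For $p>2$, the only proof I know is the original one [FV2], which relies on the machinery of [FV1]. It runs as follows.

1. Take $f$ smooth and nonnegative, and invoke the Hölder continuity of $u$.
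2. Test with a truncation of $u$ between the levels $t$ and $t+h$. Symmetrize using the Almgren–Lieb generalization of Riesz's inequality [AL], after checking its supermodularity hypothesis.
3. Let $h\to0$ in polar coordinates, using asymptotics of a hypergeometric kernel.
4. Apply Hölder's inequality.
5. Interpret the result as an inequality for a fractional Laplacian in $\mathbb R^{N+2}$, and use a maximum principle there.
6. Recover general $f$ by approximation and the nonlinear comparison principle.

Two later papers simplify parts of this scheme for linear operators. Brandolini, de Bonis, Ferone and Volzone [BBFV] replace the passage to $\mathbb R^{N+2}$ by a direct maximum principle argument. Ferone, Piscitelli and Volzone [FPV], who treat general kernels, also remove the hypergeometric functions. They keep step 2 and handle the limit $h\to0$ with a nonlocal coarea formula. They conclude by a contradiction argument, which rests on monotonicity properties of the convolutions of the kernel with a ball and with its complement.

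The contribution of this note is a proof that is also simpler than the original combined with these improvements. It makes three changes.

- **The limit is taken before symmetrizing.** The test function of Lemma 1 reduces the limit to Fatou's lemma. It also allows us to cut through a flat part of $u$. Thus all radii and all admissible data are treated at once, and steps 1, 3 and 6 disappear.
- **No truncation has to be symmetrized.** Step 2 becomes a layer-cake consequence of (R).
- **Duality replaces the maximum principle.** We integrate one inequality over the level sets of an auxiliary function. This needs no analysis of radial kernels, and nothing about $v$ beyond its weak equation.

The intermediate inequality (7) and the Hölder step (8) are due to [FV2]. Lemma 2 is a standard type of inequality; compare [AL], [LL, Theorem 3.5] and [FS, Lemma A.2]. The minimization argument that makes our auxiliary function radially decreasing is also standard, and appears in [FPV]. Duality is a familiar tool in concentration comparisons for local equations; see for instance [ALT]. Every one of these steps is proved below.

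## 3. Two lemmas

The indicator of a level set of $u$ need not belong to $X_p(\Omega)$. The first lemma shows that it can still be used in (2), at the price of an inequality.

**Lemma 1.** *Let $u\in X_p(\Omega)$ satisfy (2). Let $t\ge0$, and let $E\subset\Omega$ be measurable with $\{u>t\}\subset E\subset\{u\ge t\}$. Then*
$$\gamma_p\iint_{E\times E^c}|\delta u|^{p-1}\,d\mu_p\le\int_Ef .$$

*Proof.* Let $T(z)=\min\{z_+,1\}$. For $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$, put
$$\varphi_n=T\big(n(u-t)+\eta\big).$$
Since $t\ge 0$, this function vanishes outside $\Omega$. Since $T$ is Lipschitz, it lies in $X_p(\Omega)$. Moreover $0\le\varphi_n\le1$, and pointwise
$$\varphi_n\longrightarrow\varphi^\eta:=\mathbf 1_{\{u>t\}}+\eta\,\mathbf 1_{\{u=t\}}.$$

As $T$ is nondecreasing and $1$-Lipschitz, $\delta u\ge0$ implies $\delta\varphi_n\ge-|\delta\eta|$. By symmetry in $x$ and $y$, we therefore have everywhere
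$$|\delta u|^{p-2}\,\delta u\;\delta\varphi_n\ge-|\delta u|^{p-1}|\delta\eta| .$$
The right side is independent of $n$, and is $\mu_p$-integrable by Hölder's inequality. Insert $\varphi_n$ in (2). Fatou's lemma on the left and dominated convergence on the right give
$$\mathcal E_p(u,\varphi^\eta)\le\int_\Omega f\varphi^\eta .$$

The integrand on the left is now nonnegative, because $u(x)>u(y)$ implies $\varphi^\eta(x)\ge\varphi^\eta(y)$. Choose a sequence of such functions $\eta$ converging to $\mathbf 1_E$ a.e. Then $\varphi^\eta\to\mathbf 1_E$ a.e., and the same two convergence theorems give $\mathcal E_p(u,\mathbf 1_E)\le\int_Ef$. This is the claim, since $\delta u\ge0$ on $E\times E^c$. $\square$

**Lemma 2.** *Let $q\ge1$, and let $d\mu=|x-y|^{-\alpha}dx\,dy$ with $\alpha>0$. Let $a:\mathbb R^N\to[0,\infty)$ and $b:\mathbb R^N\to[0,\infty]$ be measurable and vanish outside a bounded set. Then*
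$$\iint\big(a^\#(x)-b^\#(y)\big)_+^q\,d\mu\le\iint\big(a(x)-b(y)\big)_+^q\,d\mu .$$

*Proof.* Subtract both sides of (R) from $|A|\,|B_\lambda|$, and integrate against $\alpha\lambda^{-\alpha-1}d\lambda$ over $(0,\infty)$. This gives
$$\mu\big(A^\#\times(C^\#)^c\big)\le\mu(A\times C^c). \tag{5}$$
For $c\ge0$, Tonelli's theorem gives
$$\iint\big(a(x)-b(y)-c\big)_+\,d\mu=\int_0^\infty\mu\big(\{a>\tau+c\}\times\{b>\tau\}^c\big)\,d\tau .$$
By (5), this quantity does not increase when $a,b$ are replaced by $a^\#,b^\#$. For $q=1$, take $c=0$. For $q>1$, integrate in $c$, using
$$z_+^q=q(q-1)\int_0^\infty(z-c)_+\,c^{q-2}\,dc .\qquad\square$$

## 4. Proof of the theorem

### Step 1. An inequality on every ball

Fix $0<r\le R$, and let $t$ be the least $\tau\ge0$ with $|\{|u|>\tau\}|\le|B_r|$. Adding a suitable part of $\Omega\cap\{|u|=t\}$ to $\{|u|>t\}$, we obtain a set $E\subset\Omega$ with
$$|E|=|B_r|,\qquad\{|u|>t\}\subset E\subset\{|u|\ge t\}.$$
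Apply Lemma 1 to $(u,f)$ with the set $E_+=E\cap\{u\ge0\}$, and to $(-u,-f)$ with the set $E_-=E\cap\{u<0\}$. Add the two inequalities. Since $E^c\subset E_\pm^c$ and $0\le\delta|u|\le|\delta u|$ on $E\times E^c$, we get, using (1),
$$\gamma_p\iint_{E\times E^c}\big(\delta|u|\big)^{p-1}\,d\mu_p\le\int_E|f|\le F(r). \tag{6}$$

Now define
$$a=|u|\,\mathbf 1_E,\qquad b=\begin{cases}+\infty&\text{on }E,\\ |u|&\text{on }E^c,\end{cases}$$
so that $(a(x)-b(y))_+=\mathbf 1_{E\times E^c}\,\delta|u|$.

For each $\tau\ge0$, one of the sets $E$ and $\{|u|>\tau\}$ contains the other. The smaller is $\{a>\tau\}$ and the larger is $\{b>\tau\}$. Hence $a^\#=u^\#\mathbf 1_{B_r}$, while $b^\#=+\infty$ on $B_r$ and $b^\#=u^\#$ on $B_r^c$. Lemma 2 with $q=p-1\ge1$ therefore turns (6) into
$$\gamma_p\iint_{B_r\times B_r^c}(\delta u^\#)^{p-1}\,d\mu_p\le F(r). \tag{7}$$

We have $1-\theta=1/(p-1)$ and $N+2s=(1-\theta)(N+sp)+\theta(N+s)$. So Hölder's inequality, (7) and (4) give
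$$\gamma_2\iint_{B_r\times B_r^c}\delta u^\#\,d\mu_2\le\gamma_2\left(\frac{F(r)}{\gamma_p}\right)^{1-\theta}\mathcal P_s(B_r)^\theta=\int_{B_r}g. \tag{8}$$
For $p=2$, this is just (7).

### Step 2. From balls to radially decreasing functions

For $k>0$ let $w_k=\min\{u^\#,k\}$. We truncate because we do not yet know that $u^\#\in X_2(B_R)$. On $B_r\times B_r^c$ we have $0\le\delta w_k\le\delta u^\#$, so (8) yields
$$\mathcal E_2(w_k,\mathbf 1_{B_r})\le\int_{B_r}g\qquad(0<r\le R).$$
The integrand on the left is nonnegative.

Let $\phi=\phi^\#$ be integrable and vanish outside $B_R$. Then $\phi=\int_0^\infty\mathbf 1_{\{\phi>\tau\}}\,d\tau$, and each set $\{\phi>\tau\}$ is empty or a ball $B_r$ with $r\le R$. By Tonelli's theorem,
$$\mathcal E_2(w_k,\phi)\le\int_{B_R}g\,\phi. \tag{9}$$
The choice $\phi=w_k$ gives $\mathcal E_2(w_k,w_k)\le k\int_{B_R}g<\infty$. Thus $w_k\in X_2(B_R)$.

### Step 3. Duality

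The space $X_2(B_R)$ is a Hilbert space with inner product $\mathcal E_2$. It embeds continuously in $L^2$, as one sees by restricting the double integral to $B_R\times B_R^c$.

Fix $\rho>0$, and let $\psi\in X_2(B_R)$ be the unique solution of
$$\mathcal E_2(z,\psi)=\int_{B_\rho}z\qquad\text{for all }z\in X_2(B_R). \tag{10}$$
Equivalently, $\psi$ is the unique minimizer of $\frac12\mathcal E_2(z,z)-\int_{B_\rho}z$ on $X_2(B_R)$.

Lemma 2 with $a=b=|\psi|$, $q=2$ and $\mu=\mu_2$ gives
$$\mathcal E_2(\psi^\#,\psi^\#)\le\mathcal E_2(|\psi|,|\psi|)\le\mathcal E_2(\psi,\psi),$$
and (1) gives $\int_{B_\rho}\psi\le\int_{B_\rho}\psi^\#$. So $\psi^\#$ is also a minimizer, and $\psi=\psi^\#$.

We may therefore take $\phi=\psi$ in (9). Using (10), (9), the equation for $v$, and (10) again, we obtain
$$\int_{B_\rho}w_k=\mathcal E_2(w_k,\psi)\le\int_{B_R}g\,\psi=\mathcal E_2(v,\psi)=\int_{B_\rho}v .$$
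Letting $k\to\infty$ proves the theorem. $\blacksquare$

## 5. A remark on existence

The argument above uses only $f\in L^1(\Omega)$ and the two weak equations. Condition (3) ensures that the solutions named in the theorem exist. This is checked in [FV2], and we include a brief verification for completeness.

By (3) and the fractional Sobolev embeddings [DPV], $f$ defines a bounded functional on $X_p(\Omega)$. So $u$ exists and is unique, by minimization of a strictly convex coercive functional. If $p=2$, then $g=f^\#$ and the same applies to $v$.

Let $p>2$. The bounds $f^\#(x)\le F(r)/|B_r|$ and $F(r)\le Cr^{N-N/m}$, where $r=|x|$, give
$$g(x)\le C|x|^{-\beta},\qquad\beta=\theta s+(1-\theta)\frac Nm<N .$$
In each case of (3) we have $N/m\le s+N(p-1)/p$. Hence $\beta\le s+N/p<s+N/2$. It follows that $g\in L^\ell(B_R)$ for some $\ell>\max\{1,\,2N/(N+2s)\}$. By the same embeddings, $g$ defines a bounded functional on $X_2(B_R)$, so $v$ exists and is unique.
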